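# Which sparse exponential random graphs are tame?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every connected graph $H$ with a cycle, we find the logarithmic asymptotics, including the constant, of the probability that linearly many vertices of the sparse Erdős–Rényi random graph lie in copies of $H$. The speed is $n\log n$ exactly when every vertex of $H$ lies in a triangle. Otherwise it is one of $n\log\log n,\ n\log\log\log n,\dots$, and all of these occur. We then give a necessary and sufficient condition on $H$ under which rewarding these vertices can produce a locally tight exponential random graph with a positive fraction of vertices in copies of $H$. The condition holds for all cliques and fails for all cycles except the triangle. For any finite family of graphs satisfying it strictly, we identify the free energy and the local limit, and estimate all parameters consistently.

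## 1. Introduction

### 1.1. Background

Observed networks tend to have bounded average degree and many short cycles. The standard way to model this is to tilt the law $\mathbb P$ of the Erdős–Rényi random graph $G_n=G(n,p)$, with $p=\lambda/n$, by a function $\Phi$ that rewards small motifs:
$$\frac{d\mathbb P_\Phi}{d\mathbb P}=\frac{\mathrm e^{\Phi(G_n)}}{Z_n}.\tag{1.1}$$
This is an exponential random graph model (ERGM), and its behaviour is governed by the large deviations of $\Phi$. For dense graphs, see Chatterjee and Varadhan (2011), Bhamidi, Bresler and Sly (2011), and Chatterjee and Diaconis (2013). For diverging average degree, see Harel, Mousset and Samotij (2022) and Cohen Antonir et al. (2026) on subgraph counts, and Cook and Dembo (2024) on ERGMs.

At bounded average degree, subgraph counts are poor statistics, because a small dense subgraph supplies linearly many copies at negligible cost (Chakraborty, van der Hofstad and den Hollander (2021); see also Ganguly, Hiesmayr and Nam (2024)). Degree-based models were analysed by Mukherjee (2020). Liu, Liu and Lu (2026) treat the edge–two-star–triangle model, whose triangle count is asymptotically Poisson in this regime. Bordenave and Caputo (2015) proved a large deviation principle with speed $n$ for the neighbourhood distribution, with a rate function that is finite only on trees.

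Chakraborty, van der Hofstad and den Hollander (2021, 2024) proposed counting the *vertices* in triangles instead. They found the upper tail, which has speed $n\log n$, up to second order, and obtained a sparse ERGM with a tunable fraction of such vertices. They left open the cases of larger cliques and of edges in triangles, the local limit, and estimation in models with more parameters.

### 1.2. Goal and innovation

Our goal is to decide for which motifs this programme works. We obtain the following.

1. **A hierarchy of speeds.** The number of vertices at which a given motif can be rooted has an upper tail with speed $n$ times an iterated logarithm of $n$. For vertices in $k$-cycles the logarithm is iterated $\lfloor k/2\rfloor$ times.
2. **Sharp constants for every motif.** For the number of vertices covered by $H$, we find the leading constant at every speed.
3. **A classification of tame models.** Rewarding these vertices can give a tame model if and only if $H$ satisfies a finite list of explicit inequalities. Rewarding edges in triangles never does.
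4. **Local limits and estimation.** When the inequalities are strict, we solve the model with any number of motifs. For the triangle this proves the local limit conjecture of Chakraborty, van der Hofstad and den Hollander (2024, Section 5.2).

Lemma 2.9 develops the greedy decomposition those authors used for triangles, and the proof of (3.4) follows their lower bound. Hubs and blow-ups along fractional independent sets are familiar from Alon (1981), Friedgut and Kahn (1998), and Janson, Oleszkiewicz and Ruciński (2004). The main new mechanism is a sequence of layers that connects every vertex cheaply to a few hubs.

### 1.3. Organisation

Section 2 states and proves the large deviation results, and Section 3 applies them to ERGMs. Section 4 treats estimation. Section 5 discusses the results and what remains open.

## 2. Large number of vertices in motifs

A *motif* is a finite connected graph that contains a cycle. Copies need not be induced, and an *embedding* is an injective homomorphism. We write $v(H)$, $e(H)$ and $\operatorname{aut}(H)$ for the numbers of vertices, edges and automorphisms of $H$, and $N(S)$ for the set of neighbours of a vertex set $S$. Balls are induced subgraphs. Put
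$$L_1=\log n,\qquad L_{j+1}=\log L_j.$$
Throughout, $\lambda>0$ is fixed, $n$ is large, and $h$ bounds the number of vertices of the motifs under consideration. Constants $c,C>0$ may change from line to line and do not depend on $n$.

### 2.1. Main theorems

**Definition 2.1 (Depth and width).** Let $(H,o)$ be a rooted motif. Its *depth* $j$ is the smallest radius for which the ball around $o$ contains a cycle. Thus $j=1$ exactly when $o$ lies in a triangle.

Suppose that $j\ge2$. For $M\subseteq N(o)$, put $O_M=\{o\}\cup(N(o)\setminus M)$, and give each vertex $u$ the *level*
$$\ell(u)=\max\{j-\operatorname{dist}(u,O_M),\,0\}.$$
Let $H_M$ be the subgraph induced by the vertices of positive level. Call $M$ *admissible* if no cycle of $H_M$ contains a vertex of level at least 2. The *width* $m$ is the smallest size of an admissible set.

The set $N(o)$ is admissible, since then $H_M$ is the ball of radius $j-1$. The empty set is not: then $H_M$ is the ball of radius $j$, and an edge outside a breadth-first tree closes a cycle that comes within distance $j-1$ of $o$. Hence $m$ is well defined and $m\geq1$.

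The depth of a finite family $\mathcal H$ of rooted motifs is the largest depth of a member. Its width is the smallest width among the members of that depth. Let $X_{\mathcal H}(G)$ count the vertices of $G$ that are the image of the root under an embedding of some member of $\mathcal H$.

**Theorem 2.2 (Hierarchy of speeds).** *Let $\mathcal H$ have depth $j$, and let $a\in(0,1]$. If $j=1$, then $-\log\mathbb P(X_{\mathcal H}\ge an)=\Theta(n\log n)$. If $j\ge2$ and $\mathcal H$ has width $m$, then*
$$\log\mathbb P(X_{\mathcal H}\ge an)=-(ma+o(1))\,nL_j.$$

Let $V_H(G)$ count the vertices of $G$ that lie in a copy of $H$. This equals $X_{\mathcal H}$ for the family of all rootings of $H$. For example, for cycles of length $k\ge4$,
$$-\log\mathbb P(V_{C_k}\ge an)\sim\begin{cases}2a\,nL_{k/2},&k\text{ even},\\ a\,nL_{(k-1)/2},&k\text{ odd}.\end{cases}$$
The same method handles the number $E_T(G)$ of edges that lie in a triangle.

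**Theorem 2.3 (Edges in triangles).** *For every $a>0$,*
$$\log\mathbb P(E_T\ge an)=-(2a+o(1))\,n\log\log n.$$

It remains to find the constant for $V_H$ at speed $n\log n$. The fractional independence number $\alpha^*(J)$ of a graph $J$ is the maximum of $\sum_w x_w$ over $x\in[0,1]^{V(J)}$ with $x_w+x_{w'}\le1$ for all edges $ww'$.

**Definition 2.4 (Pieces and cohesion).** A *piece* of a motif $H$ is a non-empty set $U\subseteq V(H)$ with $H[U]$ connected. It is *proper* if $U\ne V(H)$. Let $\partial U=N(U)\setminus U$, let $e_U$ count the edges that meet $U$, and let $\alpha_U=\alpha^*(H[\partial U])$, with $\alpha_{V(H)}=0$. Put
$$f_U=e_U-|U|+1-\alpha_U,\qquad \kappa(H)=\min_U\frac{f_U}{|U|},\qquad \rho(H)=\frac{e(H)-v(H)+1}{v(H)}.$$
Call $H$ *cohesive* if the minimum is attained at $U=V(H)$, that is, if $\kappa(H)=\rho(H)$. Call it *strictly cohesive* if the minimum is attained only there.

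**Theorem 2.5 (Vertices in copies of a motif).** *For every motif $H$ and $a\in(0,1]$,*
$$\log\mathbb P(V_H\ge an)=-\kappa(H)\,an\log n+O(n\log\log n).$$
*Moreover, $\kappa(H)\geq0$, and $\kappa(H)>0$ if and only if every vertex of $H$ lies in a triangle.*

If $\kappa(H)=0$, then Theorem 2.2 applies with $j\ge2$. The two theorems therefore give the leading term for every motif.

**Remark 2.6 (Examples).** The clique $K_r$, $r\ge3$, has $\rho=(r-1)(r-2)/(2r)$. A piece that omits $s\ge1$ vertices satisfies
$$f_U-\rho|U|=s\Big(\frac{r-1}{2}+\frac1r\Big)-\binom s2-\max\{1,s/2\}>0,$$
so cliques are strictly cohesive. Cycles of length at least 4 have $\kappa=0$ and are not cohesive. Neither is a $K_4$ sharing one vertex with a triangle: here $\rho=2/3$, while the two vertices of degree 2 form a piece with ratio $1/2$.

### 2.2. Upper bound in Theorem 2.2

We show that all short cycles are anchored in a small set, whose neighbourhoods can only grow slowly. The bound $\mathbb P(\operatorname{Bin}(N,p)\ge t)\le(\mathrm eNp/t)^t$ gives
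$$\mathbb P(\text{some set of at most }s\text{ vertices meets at least }t\text{ edges})\le2^n(\mathrm e\lambda s/t)^t.\tag{2.1}$$

Put $D=n^{1/(2h)}$, and let $S_0$ be the set of vertices of degree larger than $D$. Let $S_1$ consist of $S_0\cup N(S_0)$ and of all vertices on cycles of length at most $h$ in $G_n-S_0$. For $i\ge1$, put $S_{i+1}=S_i\cup N(S_i)$.

**Lemma 2.7 (The first layer is small).** *For $s\ge D$, we have $\mathbb P(|S_1|\ge s)\le2^{n+1}n^{-cs}$.*

*Proof.* Suppose first that $|S_0\cup N(S_0)|\ge s/2$. Then some set of at most $2s/D$ vertices meets at least $s/4$ edges: take $S_0$ if $|S_0|<s/D$, and otherwise take $\lceil s/D\rceil$ of its vertices. By (2.1), this has probability at most $2^n(8\mathrm e\lambda/D)^{s/4}$.

Otherwise, at least $s/2$ vertices $x$ lie on a cycle $C_x$ of length at most $h$ in $G_n-S_0$. Form an auxiliary graph on these vertices by joining $x$ to the other vertices of $C_x$. Its average degree is at most $2(h-1)$, so it has an independent set $I$ of size $\lceil s/(4h)\rceil$. For each $x\in I$, the path $C_x-x$ avoids $I$.

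Now fix $I$ and expose $G_n-I$. Let $G'$ be its subgraph induced by the vertices whose degree in $G_n-I$ is at most $D$. At most $nD^h=n^{3/2}$ pairs are within distance $h-2$ in $G'$. Each $x\in I$ must be adjacent to both members of such a pair. These events are conditionally independent, and each has probability at most $\lambda^2n^{-1/2}$. A union bound over $I$ completes the proof. ∎

**Lemma 2.8 (Location of roots).** *Let $\varphi$ embed a rooted motif $(H,o)$ of depth $j$ in $G_n$, and let $x=\varphi(o)$. Then $x\in S_j$. If $j\ge2$, the width is $m$, and $x\notin S_{j-1}$, then $x$ has at least $m$ neighbours in $S_{j-1}$.*

*Proof.* Every triangle lies in $S_1$, whether or not it meets $S_0$. This settles $j=1$.

Let $j\ge2$ and $x\notin S_{j-1}$. Let $M$ be the set of neighbours of $o$ that are mapped into $S_{j-1}$, so that $\varphi(O_M)$ avoids $S_{j-1}$. If $\varphi(u)\in S_i$ with $i\in\{0,1\}$, then $\operatorname{dist}(u,O_M)\ge j-i$, that is, $\ell(u)\le i$. Hence $\varphi(H_M)$ avoids $S_0$. Every cycle of $H_M$ is therefore mapped into $S_1$, and all its vertices have level 1. So $M$ is admissible, and $|M|\ge m\geq1$. ∎

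For $j=1$ we have $X_{\mathcal H}\le|S_1|$, and Lemma 2.7 gives the upper bound.

Let $j\ge2$, fix $K>0$, and put $s_i=KnL_j/L_i$ for $1\le i\le j-1$. By Lemma 2.7,
$$\mathbb P(|S_1|\ge s_1)\le\mathrm e^{-(cK-o(1))nL_j},\tag{2.2}$$
with $c$ independent of $K$. Suppose that $|S_i|<s_i$ and $|S_{i+1}|\ge s_{i+1}$ for some $i\le j-2$. Then $S_i$ meets at least $s_{i+1}-s_i\sim s_{i+1}$ edges. Since $\log(s_{i+1}/s_i)\sim L_{i+1}$, (2.1) bounds the probability of this by $\mathrm e^{-(K-o(1))nL_j}$. For large $K$ we conclude that
$$\mathbb P(|S_{j-1}|\ge s_{j-1})\le\mathrm e^{-2mnL_j}.$$

Finally, suppose that $|S_{j-1}|<s_{j-1}$ and $X_{\mathcal H}\ge an$. By Lemma 2.8, each counted vertex outside $S_{j-1}$ is the root of a member of depth $j$, and has at least $m$ neighbours in $S_{j-1}$. So $S_{j-1}$ meets at least $m(an-s_{j-1})$ edges. Since $\log(n/s_{j-1})\sim L_j$, (2.1) bounds the probability of this by $\mathrm e^{-(ma-o(1))nL_j}$. ∎

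### 2.3. Lower bound in Theorem 2.2

For $j=1$, partition $[n]$ into sets of sizes between $h$ and $2h$. All of them are cliques with probability $p^{O(n)}$, and then $X_{\mathcal H}=n$.

Let $j\ge2$. Choose $(H,o)\in\mathcal H$ of depth $j$ with an admissible set $M$ of size $m$. Fix disjoint sets $B_0,\dots,B_j\subseteq[n]$ with $|B_0|=h$ and $|B_i|=\lceil n/L_i\rceil$ for $i\geq1$. Partition $B_1$ into *cells* of sizes between $h$ and $2h$. Fix any set $R$ of $\lceil an\rceil$ vertices. We impose three conditions.

- **(a)** Each cell together with $B_0$ spans a clique.
- **(b)** For $1\le i,i'\le j$ with $|i-i'|\le1$, each vertex of $B_i$ has at least $h$ neighbours in $B_{i'}$.
- **(c)** Each vertex of $R$ has at least $m$ neighbours in $B_{j-1}$ and at least $h$ neighbours in $B_j$.

All these requirements are increasing. By the Harris (1960) inequality, their joint probability is at least the product of their probabilities.

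Condition (a) prescribes $O(n/L_1)$ edges, which contributes a factor $\mathrm e^{-O(n)}$. For fixed $d$, a given vertex has at least $d$ neighbours in $B_{i'}$ with probability at least $c\,\mathrm e^{-dL_{i'+1}}$. In (b) we have $L_{i'+1}\le L_i$, so (b) also contributes $\mathrm e^{-O(n)}$. Including (c), the total probability is at least
$$\exp\big(-manL_j-O(nL_{j+1})\big).$$

It remains to embed $H$ with $o$ at a given $x\in R$. We place each $u\ne o$ in $B_{\ell(u)}$. Fewer than $h$ vertices are in use before each step, so every set of $h$ vertices contains an unused one.

The graph $H_M$ is connected. By admissibility, each of its edges with an endpoint of level at least 2 is a bridge. First place the neighbours of $o$, using (c). Then place the remaining vertices of $H_M$ in an order in which each has an earlier neighbour. We maintain that the placed vertices of each component of $H[\{\ell=1\}]$ lie in a single cell. This holds initially, because the edges at $o$ are bridges.

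Let $u$ be the next vertex. Suppose that it has an earlier neighbour $y$ with $\max\{\ell(u),\ell(y)\}\ge2$. Since $uy$ is a bridge and the earlier vertices induce a connected graph, $y$ is the only earlier neighbour of $u$. For the same reason, if $\ell(u)=1$, then no vertex of its level-1 component has been placed. Use (b) to place $u$ at an unused neighbour of the image of $y$.

Otherwise, $u$ and all its earlier neighbours have level 1. These neighbours lie in one cell, and we place $u$ in that cell.

Finally, place the vertices of level 0 in $B_0$. Their neighbours have level at most 1, so (a) supplies the required edges. ∎

### 2.4. Edges in triangles: proof of Theorem 2.3

Take $h=3$ in Section 2.2. Every triangle lies inside $S_1$. By (2.2) with $j=2$ and $K$ large, we may assume that $|S_1|\le s=KnL_2/L_1$. The probability that some set of at most $s$ vertices spans at least $an$ edges is at most
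$$2^n\big(\mathrm es^2p/(an)\big)^{an}=\mathrm e^{-(2a-o(1))nL_2}.$$

For the lower bound, join one vertex to a fixed set $B$ of $\lceil n/L_1\rceil$ others, which has probability $\mathrm e^{-O(n)}$. Every edge inside $B$ then lies in a triangle. With $N=\binom{|B|}2$ and $t=\lceil an\rceil$, the set $B$ independently spans $t$ edges with probability at least $(Np/t)^t(1-p)^N=\mathrm e^{-2anL_2-O(n)}$. ∎

### 2.5. Upper bound in Theorem 2.5

For later use we work with a list of motifs $H_1,\dots,H_r$. Let $N_i(G)$ count the vertices that lie in a copy of $H_i$ but in no copy of $H_1,\dots,H_{i-1}$.

List the pairs $(i,R)$ with $\emptyset\ne R\subseteq V(H_i)$ by increasing $i$, and for fixed $i$ by decreasing $|R|$. Replace each pair by one *round* for each component of $H_i[R]$. This gives a fixed finite sequence of rounds $\sigma$, each carrying an index $i_\sigma$ and a piece $U_\sigma$ of $H_{i_\sigma}$. Write $e_\sigma,\alpha_\sigma,f_\sigma$ for the quantities attached to this piece.

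A *certificate* is a graph $W$ on a set of $k$ vertices of $[n]$, together with the following data.

- The vertex set is partitioned into *blocks*, of which $t_\sigma$ are assigned to round $\sigma$.
- Each block of round $\sigma$ comes with an embedding $\psi$ of $H_{i_\sigma}[U_\sigma\cup\partial U_\sigma]$ in $W$. The block equals $\psi(U_\sigma)$, and $\psi(\partial U_\sigma)$ lies in blocks of earlier rounds.

The images under $\psi$ of the $e_\sigma$ edges meeting $U_\sigma$ are the block's *own edges*. Different blocks have different own edges. Let $F$ be the set of all other edges of $W$. We require that $|F|\le(h^2+1)k$. A block is *proper* if its piece is proper, and *full* otherwise.

**Lemma 2.9 (Decomposition).** *Every graph $G$ on a subset of $[n]$ contains a certificate such that*
$$\sum_{\sigma:\,i_\sigma=i}|U_\sigma|\,t_\sigma=N_i(G)\quad\text{for all }i,\qquad |F|\le h^2d,$$
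*where $d$ is the number of vertices in proper blocks. Its first round may be taken to be any maximal family of disjoint copies of $H_1$.*

*Proof.* Start with $A=\emptyset$ and go through the pairs $(i,R)$. At each pair, choose a maximal family of embeddings $\varphi$ of $H_i$ in $G$ with $\varphi^{-1}(A)=V(H_i)\setminus R$ and with pairwise disjoint sets $\varphi(R)$. Then add these sets to $A$.

We claim that, once all pairs $(i,R)$ with $|R|\ge u$ have been treated, every copy of $H_i$ has fewer than $u$ vertices outside $A$. By downward induction, it had at most $u$ such vertices before the pairs with $|R|=u$ were treated. If it still has $u$ afterwards, then its part outside $A$ was the same set $\varphi(R)$ throughout. This contradicts maximality at $(i,R)$, and proves the claim. Taking $u=1$ shows that exactly $N_i(G)$ vertices are added with index $i$.

Each chosen $\varphi$ and each component $U$ of $H_i[R]$ give a block, with $\psi$ the restriction of $\varphi$ to $U\cup\partial U$. Since $\partial U$ avoids $R$, its image lies in earlier rounds. Let $W$ be the union of the images of these embeddings. Every edge of $F$ comes from an edge inside $\partial U$ for a proper block, so $|F|\le h^2d$. ∎

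We use the following result of Alon (1981); see also Friedgut and Kahn (1998). For a fixed graph $J$,
$$\text{a graph with }O(k)\text{ vertices and edges admits }O(k^{\alpha^*(J)})\text{ embeddings of }J.\tag{2.3}$$
Put $q=p/(1-p)$, and give each certificate the weight $q^{e(W)}$.

**Lemma 2.10 (Counting certificates).** *The certificates with given $(t_\sigma)$, with $|F|=s$ and with $k=\sum_\sigma|U_\sigma|t_\sigma\geq1$ have total weight at most*
$$C^k\,(k/n)^{s+\sum_\sigma(\alpha_\sigma-1)t_\sigma}\;n^{-\sum_\sigma f_\sigma t_\sigma}.$$

*Proof.* There are at most $(\mathrm en/k)^k$ vertex sets. Choosing $F$ contributes at most $(k^2q)^s/s!\le C^k(k/n)^s$.

Now choose the rounds in order. At round $\sigma$, the graph induced on the earlier blocks is known, because its edges are in $F$ or are own edges of earlier blocks. By (2.3), each embedding $\psi$ has at most $Ck^{|U_\sigma|+\alpha_\sigma}$ possibilities. The blocks within a round are unordered, and $1/t!\le\mathrm e^kk^{-t}$. So round $\sigma$ contributes at most
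$$C^k\big(k^{|U_\sigma|+\alpha_\sigma-1}n^{-e_\sigma}\big)^{t_\sigma}.$$
Distributing the factor $(n/k)^k$ over the blocks leaves $(k/n)^{\alpha_\sigma-1}n^{-f_\sigma}$ for each block. ∎

Take $r=1$ and $H_1=H$, and let $D_H(G)$ be the largest number of vertex-disjoint copies of $H$ in $G$. For given $k$, there are at most $C^k$ choices of $s$ and $(t_\sigma)$. The power of $k/n$ in Lemma 2.10 is at most $(n/k)^k\le\mathrm e^n$. Moreover, $f_\sigma\ge\kappa|U_\sigma|$ in every round, and $f_\sigma=\rho|U_\sigma|$ in the first. A union bound gives, for all $k,t\geq0$,
$$\mathbb P(V_H=k,\ D_H\ge t)\le\mathrm e^{Cn}\,n^{-\kappa k-(\rho-\kappa)t}.\tag{2.4}$$

The edges meeting a piece $U$ form a connected graph on $U\cup\partial U$, and $\alpha_U\le|\partial U|$. Hence $f_U\ge0$, with equality exactly when these edges form a tree and $\partial U$ is independent. In that case no vertex of $U$ lies in a triangle. Conversely, $f_{\{u\}}=0$ when $u$ lies in no triangle. This proves the last assertion of Theorem 2.5. Summing (2.4) with $t=0$ over $k\ge an$ gives the upper bound. ∎

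### 2.6. Lower bound in Theorem 2.5

We prove that, uniformly in $0\le k\le n$,
$$\mathbb P(V_H\ge k)\ge n^{-\kappa k}\,\mathrm e^{-CnL_2}.\tag{2.5}$$

Let $U$ attain $\kappa(H)$. Let $(x_w)_{w\in\partial U}$ attain $\alpha_U$, and put $x_w=0$ on the rest of $H-U$. Put $b=\lceil n/\log n\rceil$. Replace the vertices $w$ of $H-U$ by disjoint sets $B_w\subseteq[n]$ of size $\lceil b^{x_w}\rceil$, and its edges by complete bipartite graphs.

Choose a set $B\supseteq\bigcup_wB_w$ with $h\le|B|=O(b)$, such that $|U|$ divides $n-|B|$. Add disjoint cliques of sizes between $h$ and $2h$ that cover $B$. The resulting fixed graph on $B$ has $O(b)$ edges.

Put $t=\lceil(k-|B|)_+/|U|\rceil$, so that $t|U|\le\min\{k,n-|B|\}$. Place $t$ disjoint copies of $H[U]$ outside $B$. For each copy, choose one vertex in each $B_w$ with $w\in\partial U$, and join the copy to these vertices as in $H$. The resulting graph has $V_H\ge k$, and has $te_U+O(b)$ edges.

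There are at least $\mathrm e^{-O(n)}n^{t|U|}b^{t\alpha_U}$ ordered choices, and each graph arises from at most $t!\,(h!)^t$ of them. The probability that $G_n$ equals a given one of these graphs is at least $\mathrm e^{-O(n)}n^{-te_U}$. Therefore
$$\mathbb P(V_H\ge k)\ge\mathrm e^{-O(n)}\,n^{-tf_U}(\log n)^{-t\alpha_U}.$$
Since $tf_U\le\kappa k$, this proves (2.5). ∎

## 3. Exponential random graph models

### 3.1. Results for exponential random graphs

**Definition 3.1 (Tameness).** A sequence of random graphs on $[n]$ is *$H$-tame* if

1. the expected number of edges is $O(n)$;
2. for each fixed radius, the size of the ball around a uniform vertex is tight;
3. $\liminf_n\mathbb E[V_H]/n>0$.

The second condition is necessary for a local limit to exist. Our first result rules out a large class of models, however their parameters depend on $n$.

**Theorem 3.2 (Models that are never tame).** *Let $\mathcal H_1,\dots,\mathcal H_r$ be families of depth at least 2. For each $n$, let $\Phi$ be a function of $(X_{\mathcal H_1},\dots,X_{\mathcal H_r},E_T)$ that is non-decreasing in each coordinate. Then there is no motif $H$ for which $\mathbb P_\Phi$ is $H$-tame.*

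**Theorem 3.3 (Classification of tame motifs).** *Let $H$ be a motif. There is a real sequence $(\beta_n)$ for which the model with $\Phi=\beta_nV_H$ is $H$-tame if and only if $H$ is cohesive. In that case $\beta_n=\rho(H)\log n+\theta$ works for all $\theta$ below some $\theta_0(H,\lambda)$.*

Now let $H_1,\dots,H_r$ be pairwise non-isomorphic strictly cohesive motifs. Write $v_i=v(H_i)$, $e_i=e(H_i)$ and $\rho_i=\rho(H_i)$, and order the motifs so that $\rho_1\ge\dots\ge\rho_r$. For $\theta\in\mathbb R^r$, let $\mathbb P_\theta$ be the model (1.1) with
$$\Phi=\sum_i\beta_iN_i,\qquad\beta_i=\rho_i\log n+\theta_i,\tag{3.1}$$
where $N_i$ is as in Section 2.5. Put $z_i=\lambda^{e_i}\mathrm e^{\theta_iv_i}/\operatorname{aut}(H_i)$, and define $u\in(0,1)$ and $a_i$ by
$$u+\sum_iv_iz_iu^{v_i}=1,\qquad a_i=v_iz_iu^{v_i}.\tag{3.2}$$

The limit is the following random rooted graph $\mathcal T$. With probability $a_i$, the root is a uniformly chosen vertex of a fresh copy of $H_i$. With probability $u$, it receives no copy. Every vertex, including those of fresh copies, gets a $\operatorname{Poisson}(\lambda)$ number of new neighbours. Each new neighbour receives a copy by the same rule as the root. All choices are independent.

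**Theorem 3.4 (Free energy and local limit).** *There is an $\eta>0$ such that, for every $\theta\in\mathbb R^r$,*
$$\log Z_n=n\Big(\sum_i\frac{a_i}{v_i}+u-1-\log u\Big)+O(n^{1-\eta}\log n).$$
*Under $\mathbb P_\theta$, in probability,*
$$\frac{N_i}n\to a_i,\qquad\frac{e(G_n)}n\to\frac\lambda2+\sum_i\frac{e_ia_i}{v_i},$$
*and $G_n$ converges locally in probability to $\mathcal T$.*

**Corollary 3.5 (Conditioning).** *Let $H$ be strictly cohesive, with $v=v(H)$, and let $a\in(0,1)$. Then*
$$\begin{aligned}\log\mathbb P(V_H\ge an)={}&-\rho(H)\,an\log n+\frac{an}v\Big(1+\log\frac{v\lambda^{e(H)}}{a\operatorname{aut}(H)}\Big)\\&-n(1-a)\log(1-a)-an+O(n^{1-\eta}\log n).\end{aligned}$$
*Conditionally on $V_H\ge an$, the graph converges locally in probability to $\mathcal T$ with $r=1$, $H_1=H$ and $a_1=a$.*

### 3.2. Failure of tameness: proof of Theorem 3.2 and necessity in Theorem 3.3

We first note that every $H$-tame sequence satisfies
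$$\liminf_n\ \mathbb P_\Phi\big(D_H\ge\varepsilon n,\ e(G_n)\le Kn\big)>0\quad\text{for some }\varepsilon,K>0.\tag{3.3}$$
Indeed, for large $M$, the expected number of vertices that lie in a copy of $H$ and whose ball of radius $2h$ has at most $M$ vertices is at least $cn$. A fraction $1/M$ of them can be chosen at mutual distances larger than $2h$, and copies through these vertices are disjoint. So the expectation of $D_H$ is at least $cn/M$. Now use $D_H\le n$, and Markov's inequality for the number of edges.

*Proof of Theorem 3.2.* By Theorems 2.2 and 2.3 and the Harris inequality, the event
$$\{X_{\mathcal H_i}=n\text{ for all }i,\ E_T\ge Kn\}$$
has $\mathbb P$-probability at least $\mathrm e^{-CnL_2}$. On this event, $\Phi$ is at least its maximum over graphs with at most $Kn$ edges. Hence $d\mathbb P_\Phi/d\mathbb P\le\mathrm e^{CnL_2}$ on $\{e(G_n)\le Kn\}$.

Since $e(H)\ge v(H)$, we also have $\mathbb P(D_H\ge t)\le C^t/t!$. The probability in (3.3) is therefore at most $n^{-\varepsilon n+o(n)}$. ∎

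*Proof of necessity in Theorem 3.3.* Suppose that $\kappa<\rho$. If $\beta_n\ge0$, then $Z_n\ge\mathrm e^{\beta_nk}\mathbb P(V_H\ge k)$ for every $k$. By (2.4) and (2.5),
$$\mathbb P_\Phi(D_H\ge\varepsilon n)\le\sum_{k=0}^n\frac{\mathbb P(V_H=k,\ D_H\ge\varepsilon n)}{\mathbb P(V_H\ge k)}\le n^{-(\rho-\kappa)\varepsilon n+o(n)}.$$
If $\beta_n<0$, then the empty graph gives $Z_n\ge\mathrm e^{-Cn}$. So $d\mathbb P_\Phi/d\mathbb P\le\mathrm e^{Cn}$, and (2.4) gives the same final bound. Thus (3.3) fails. ∎

### 3.3. Cohesive motifs are tame: sufficiency in Theorem 3.3

Let $H$ be cohesive, and put $\beta=\rho\log n+\theta$ and $\Phi=\beta V_H$. A *cluster* is a component of the union of all copies of $H$.

**Lemma 3.6 (Cluster sizes).** *Under $\mathbb P_\Phi$, a given vertex lies in a cluster with $k$ vertices with probability at most $(C\mathrm e^\theta)^k$, where $C$ does not depend on $\theta$.*

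*Proof.* Deleting the edges of a cluster $B$ with $k$ vertices lowers $V_H$ by exactly $k$. Hence
$$\mathbb P_\Phi(B\text{ is a cluster})\le\mathrm e^{\beta k}q^{e(B)}.$$
Apply Lemma 2.9 to $B$, and add fewer than $k$ edges of $B$ to $F$ to make the certificate $W$ connected. The sum of $q^{e(B)}$ over all $B\supseteq W$ with the same vertex set is at most $(1+q)^{k^2}q^{e(W)}\le C^kq^{e(W)}$.

Build $W$ block by block, inserting each edge of $F$ as soon as its endpoints are present. A full block adds one component, and an edge of $F$ removes at most one. A proper block attaches to at most as many components as $H[\partial U_\sigma]$ has, and this number is at most $\alpha_\sigma$. So it removes at most $\alpha_\sigma-1$ components. Since $W$ is connected,
$$|F|+\sum_\sigma(\alpha_\sigma-1)t_\sigma\ge-1.$$
Cohesion gives $\sum_\sigma f_\sigma t_\sigma\ge\rho k$. By Lemma 2.10, the expected number of clusters with $k$ vertices is therefore at most $(n/k)(C\mathrm e^\theta)^k$. The claim follows by symmetry. ∎

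Take $\theta$ with $C\mathrm e^\theta\le1/3$. We check the three conditions of Definition 3.1.

*Edges.* Deleting edges that lie in no copy of $H$ does not change $V_H$. So any $d$ given edges are all present and outside all copies with probability at most $q^d$. Together with Lemma 3.6, this bounds the second moment of the degree of a vertex.

*Balls.* By Cauchy–Schwarz, every random set $S$ satisfies $\mathbb E_\Phi|N(S)|\le(Cn\,\mathbb E_\Phi|S|)^{1/2}$. Iterate this, starting from the vertices of degree larger than $K$. The expected fraction of vertices within a fixed distance of them tends to 0 as $K\to\infty$, uniformly in $n$. This gives tightness.

*Copies.* A given vertex lies in no copy with probability at least $1/2$. Deleting its edges shows that it is isolated with probability at least $\frac12(1+q)^{-n}\ge c$. So the number $I$ of isolated vertices has mean at least $cn$. The expected number of components isomorphic to $H$ is
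$$\mathrm e^{\beta v(H)}q^{e(H)}\frac{v(H)!}{\operatorname{aut}(H)}\,\mathbb E_\Phi\binom I{v(H)}\ge c\,n^{\rho v(H)-e(H)+v(H)}=cn.\qquad∎$$

### 3.4. The local limit: proof of Theorem 3.4 and Corollary 3.5

**Lemma 3.7 (Strictly cohesive motifs).** *A strictly cohesive motif $H$ has no bridge, and $\rho(H')<\rho(H)$ for every motif $H'\subsetneq H$.*

*Proof.* The two sides of a bridge are pieces whose values of $f$ add up to $\rho(H)v(H)$, which contradicts strict cohesion.

The second claim is clear when $H'$ is spanning. Otherwise, let $U_1,U_2,\dots$ be the components of $H-V(H')$. Since $\alpha_{U_l}\ge1$, we have $e_{U_l}-|U_l|\ge f_{U_l}>\rho(H)|U_l|$. Hence
$$e(H')-v(H')+1\le\rho(H)v(H)-\sum_l\big(e_{U_l}-|U_l|\big)<\rho(H)v(H').\qquad∎$$

*Proof of Theorem 3.4.* We compare $\mathbb P_\theta$ with a planted model.

**Step 1: The planted model.** A *packing* $\Pi$ of type $t=(t_1,\dots,t_r)$ is a vertex-disjoint union, inside $K_n$, of $t_i$ copies of $H_i$ for each $i$. Give it the weight $w(\Pi)=p^{e(\Pi)}\exp(\sum_i\beta_iv_it_i)$. The packings of type $t$ have total weight
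$$Y_t=\frac{n!}{(n-\sum_iv_it_i)!}\prod_i\frac{(z_in^{1-v_i})^{t_i}}{t_i!}=\exp\big(n\Lambda(t/n)+O(\log n)\big)$$
by Stirling's formula, where, with $\bar x=\sum_iv_ix_i$,
$$\Lambda(x)=\sum_ix_i\Big(1+\log\frac{z_i}{x_i}\Big)-(1-\bar x)\log(1-\bar x)-\bar x.$$
The function $\Lambda$ is strictly concave. By (3.2), its maximiser is $x_i^\star=a_i/v_i$, and $\Lambda(x^\star)=\sum_ia_i/v_i+u-1-\log u$. Thus $Y=\sum_tY_t$ satisfies $\log Y=n\Lambda(x^\star)+O(\log n)$.

Let $\mathbb Q$ be the law of the pair $(\Pi,G)$, where $\Pi$ has law $w/Y$ and $G$ is the union of $\Pi$ with an independent $G(n,p)$.

**Step 2: Lower bound on $Z_n$.** Let $\mathcal E_\Pi$ be the event that $\Pi\subseteq G_n$ and that all cycles of $G_n$ of length at most $h$ lie in $\Pi$. For $l\ge1$, the complete graph has $O(n^l)$ cycles of length at most $h$ with exactly $l$ edges outside $\Pi$. By the Harris inequality,
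$$\mathbb P(\mathcal E_\Pi)\ge c\,p^{e(\Pi)}.\tag{3.4}$$

The motifs have no bridges. So on $\mathcal E_\Pi$, the packing is the union of the cycles of length at most $h$, and these events are disjoint. For the same reason, every copy of $H_i$ lies in a component of $\Pi$. If that component is a copy of $H_{i'}$, then $i'\le i$ by Lemma 3.7. Hence $N_i=v_it_i$ on $\mathcal E_\Pi$, and $Z_n\ge cY$.

**Step 3: Proper blocks are rare.** For each graph $g$, fix a certificate as in Lemma 2.9. Let $\Pi(g)$ be the packing formed by its full blocks, and let $d(g)$ count the vertices in its proper blocks. By strict cohesion, there is a $\gamma>0$ such that $f_\sigma\ge(\rho_{i_\sigma}+\gamma)|U_\sigma|$ for all proper pieces.

To sum over certificates with $d\geq1$ vertices in proper blocks, choose first the packing, then $F$, and then the proper blocks round by round. By (2.3), the choices for one proper block, weighted by its own edges and its share of $\mathrm e^\Phi$, contribute at most
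$$Cn^{|U_\sigma|+\alpha_\sigma-e_\sigma+\rho_{i_\sigma}|U_\sigma|}\le Cn^{1-\gamma|U_\sigma|}.$$
Using $\sum_{s\le l}y^s/s!\le(\mathrm ey/l)^l$ for $y\ge l$, we obtain
$$\mathbb E\big[\mathrm e^\Phi;\,d(G_n)=d\big]\le Yn^{-\gamma d}\sum_{s\le h^2d}\frac{(Cn)^s}{s!}\prod_\sigma\sum_{t\le d}\frac{(Cn)^t}{t!}\le Yn^{-\gamma d}\Big(\frac{Cn}d\Big)^{C'd},$$
where $C'$ depends only on the motifs. Put $\eta=\min\{1/2,\gamma/(4C')\}$. For $d\ge n^{1-\eta}$, the right-hand side is at most $Yn^{-\gamma d/2}$. Hence
$$\mathbb E\big[\mathrm e^\Phi;\,d(G_n)\ge d_0\big]\le Y\mathrm e^{-d_0}\qquad\text{for }d_0\ge n^{1-\eta}.\tag{3.5}$$

**Step 4: Comparison.** If $d(g)<d_0$, then the proper blocks contribute at most $Cd_0\log n$ to $\Phi(g)$. Therefore
$$\mathrm e^{\Phi(g)}\,\mathbb P(G_n=g)\le n^{Cd_0}\,Y\,\mathbb Q\big(\Pi=\Pi(g),\ G=g\big).\tag{3.6}$$
Take $d_0=n^{1-\eta}$ and sum over $g$. With (3.5) and Step 2, this gives the formula for $\log Z_n$.

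Next take $d_0=n/(\log n)^2$. Then (3.5) and (3.6) show that, for every set $\mathcal A$ of pairs,
$$\mathbb Q(\mathcal A)\le\mathrm e^{-cn}\quad\Longrightarrow\quad\mathbb P_\theta\big((\Pi(G_n),G_n)\in\mathcal A\big)\le C\mathrm e^{-n/(\log n)^2}.\tag{3.7}$$

**Step 5: Concentration in the planted model.** By Step 1, under $\mathbb Q$ the vector $t/n$ lies in any given neighbourhood of $x^\star$, except with probability $\mathrm e^{-cn}$. Given $\Pi$, the number of further edges is binomial. Also, $N_i(g)$ differs by at most $d(g)$ from the number of vertices in the copies of $H_i$ that make up $\Pi(g)$. So (3.5) and (3.7) give both laws of large numbers.

Fix a radius $R$, a finite rooted graph $T$ and an integer $K$. Let $\xi$ count the vertices whose ball of radius $R$ is isomorphic to $T$ and contains only vertices of degree at most $K$ in $G$.

Condition on packings with $t/n\to x^\star$, and explore $G$ from a uniform vertex. During any bounded number of steps, the numbers of unplanted edges at successive vertices are asymptotically independent $\operatorname{Poisson}(\lambda)$ variables. Their endpoints are asymptotically uniform, so with probability tending to 1 they avoid all vertices and planted copies seen before. Hence the conditional mean of $\xi/n$ converges to the probability of the corresponding event in $\mathcal T$.

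Changing one edge changes $\xi$ by at most $\Delta=2(K+1)^R$. The bounded differences inequality for Bernoulli variables (Warnke (2016), Corollary 6 of the arXiv version) gives
$$\mathbb Q\big(|\xi-\mathbb E_{\mathbb Q}[\xi\mid\Pi]|\ge y\ \big|\ \Pi\big)\le2\exp\Big(-\frac{y^2}{2\binom n2p\Delta^2+2\Delta y/3}\Big),$$
which is exponentially small for $y=\varepsilon n$.

Taking $K$ large, the frequency of each ball $T$ is thus at least its probability in $\mathcal T$ minus $\varepsilon$, except with $\mathbb Q$-probability $\mathrm e^{-cn}$. These probabilities sum to 1, so the lower bounds for finitely many other balls give the matching upper bound. Now (3.7) yields local convergence under $\mathbb P_\theta$. ∎

*Proof of Corollary 3.5.* Take $r=1$, and choose $\theta$ such that $z_1=(a/v)(1-a)^{-v}$, so that $a_1=a$. Summing (3.4) over the packings with $\lceil an/v\rceil$ copies gives
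$$\mathbb P(V_H\ge an)\ge\exp\big(-\beta_1an+n\Lambda(a/v)-O(\log n)\big).$$
Since $\beta_1>0$ for large $n$, every event $\mathcal A$ satisfies
$$\mathbb P(\mathcal A,\ V_H\ge an)\le\mathrm e^{-\beta_1an}Z_n\,\mathbb P_\theta(\mathcal A).$$
Taking $\mathcal A$ to be the whole space gives the expansion. Dividing the two bounds shows that the conditional law is at most $\exp(O(n^{1-\eta}\log n))\,\mathbb P_\theta$. This factor is absorbed by the bound in (3.7), so local convergence carries over. ∎

## 4. Consistent parameter estimation in exponential random graphs

Equation (3.2) can be inverted explicitly:
$$\theta_i=\frac1{v_i}\log\frac{a_i\operatorname{aut}(H_i)}{v_i\lambda^{e_i}}-\log\Big(1-\sum_la_l\Big).\tag{4.1}$$
So every vector of positive fractions with sum less than 1 is produced by exactly one $\theta$. In particular, the fractions of vertices whose largest clique has size $3,4,\dots,h$ can be prescribed simultaneously.

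**Theorem 4.1 (Explicit estimators).** *Let $G_n$ be a single sample from the model (3.1). Put*
$$\hat a_i=\frac{N_i(G_n)}n,\qquad\hat\lambda=\frac{2e(G_n)}n-2\sum_i\frac{e_i\hat a_i}{v_i},$$
*and define $\hat\theta$ by inserting $\hat a$ and $\hat\lambda$ into (4.1). Then $\hat\theta$ is well defined with probability tending to 1, and $(\hat\lambda,\hat\theta)\to(\lambda,\theta)$ in probability.*

*Proof.* By Theorem 3.4, $(\hat a,\hat\lambda)\to(a,\lambda)$ in probability. The right-hand side of (4.1) is defined and continuous near this point. ∎

## 5. Discussion and open problems

### 5.1. Discussion of the main results

Our results explain why vertices in triangles are a good statistic. If a triangle contains a hub, then its other vertices are adjacent to that hub, and each such edge costs order $\log n$. A longer cycle can reach a hub through intermediate layers, and each layer replaces the cost by its logarithm. The graphs built in this way have no local limit. This is how speeds below $n\log n$ can occur, even though linearly many disjoint short cycles always cost order $n\log n$.

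Triangles alone do not guarantee tameness. It must also be impossible to cover vertices more cheaply by attaching many copies of one piece to a small shared core. Cohesion expresses exactly this.

### 5.2. Open problems

For general rooted families of depth 1, we determine the speed but not the constant. Our decomposition relies on each copy covering all its vertices. In the rooted problem, a new root can be created by edges that are already present. The related problem of a full large deviation principle for the neighbourhood distribution at speed $n\log n$ is not resolved here.

For motifs that are cohesive but not strictly so, we prove tameness only for sufficiently negative $\theta$. It would be interesting to know whether a giant cluster appears at a finite value of $\theta$. We also do not address the fluctuations of the estimators in Theorem 4.1.
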